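# Subgroups of mapping class groups and of Out($F_n$) are Powers groups unless they satisfy a mixed identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which subgroups of mapping class groups, of $\mathrm{Out}(F_n)$, and more generally of $\mathrm{Out}(G)$ for $G$ torsion-free hyperbolic, are Powers groups. We show that all their non-trivial $C^*$-simple subgroups have Ozawa's property PHP, and hence selfless reduced $C^*$-algebras. We also prove that mapping class groups of surfaces of infinite type, and outer automorphism groups of free groups of infinite rank, are Powers groups.

## Introduction

A group $\Gamma$ is a *Powers group* if, given a finite set $F\subset\Gamma\smallsetminus\{e\}$ and an integer $N\ge1$, one can write $\Gamma=C\sqcup D$ so that $C$ is disjoint from $fC$ for each $f\in F$, while $D$ has $N$ pairwise disjoint left translates. Such a group is *$C^*$-simple*, meaning that $C^*_\lambda(\Gamma)$ is simple [Pow–75].

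Bridson and de la Harpe [BrH–04] proved that the centreless mapping class groups $\mathrm{Mod}_S$ of compact orientable surfaces are Powers groups, and so is $\mathrm{Out}(F_n)$ for $3\le n<\infty$. They also treated non-cyclic subgroups that are pure and irreducible, or that are torsion-free and contain an iwip. The purpose of this note is to replace these hypotheses by a necessary and sufficient condition, and to pass beyond finite type.

Let $G$ be a torsion-free hyperbolic group and $\Gamma$ any non-trivial subgroup of $\mathrm{Out}(G)$. This covers all subgroups of $\mathrm{Mod}_S$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$. We prove the following.

* *$\Gamma$ is a Powers group if and only if no subgroup of finite index has two commuting non-trivial normal subgroups, possibly equal* (Theorem 2.4).
* *$\Gamma$ has property PHP if and only if it has no non-trivial finite or abelian normal subgroup* (Theorem 2.5).
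* *The mapping class group of every orientable surface of infinite type without boundary is a Powers group, as is the outer automorphism group of every free group of infinite rank* (Theorems 3.3 and 3.6).

Property PHP, recalled in Section 1, is due to Ozawa. It implies that $C^*_\lambda(\Gamma)$ is completely selfless [Oza–25, Theorem 14]. In particular this algebra is then simple, with a unique trace, stable rank one and strict comparison [Rob–25, Theorem 3.1].

The theorem of [BrH–04] has been extended several times. Acylindrically hyperbolic groups with trivial finite radical are $C^*$-simple [DGO–17]. Their algebras are selfless, by [AGKP–25] in the presence of rapid decay and by [Oza–25] in general. Vigdorovich [Vig–26] proved selflessness for linear groups with trivial amenable radical, and Theorem 2.5 is the counterpart of his theorem. For arbitrary subgroups of $\mathrm{Mod}_S$ and $\mathrm{Out}(F_n)$ with trivial amenable radical, $C^*$-simplicity follows from [BKKO–17], by an argument that gives neither the Powers property nor PHP. For surfaces of infinite type, Lou [Lou–26] raises the question of $C^*$-simplicity and obtains related results when there is a non-displaceable subsurface; see also [HeL–26]. We need no such subsurface.

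The proof in [BrH–04] uses north-south dynamics on one space. For a reducible subgroup we use finitely many boundaries at once. Section 1 shows that they can be put in general position, without any acylindricity. The bounded overlaps that occur there are handled as in [Oza–25] and [Vig–26], and the use of conjugates with disjoint supports is familiar from extremely proximal actions [LeM–18]. Section 2 constructs the boundaries from the work of Guirardel and Horbez. The induction is patterned on [Hor–14] and [BGH–22]; compare the hyperbolic actions of finitely generated subgroups of $\mathrm{Out}(F_n)$ in [HaM–23]. In Section 3 a comparison of lengths takes the place of boundaries.

## 1. A Criterion Involving Several Boundaries

A group $\Gamma$ has *property PHP* if, for every finite $E\subset\Gamma$, every $\varepsilon>0$ and all large $n$, there are elements $t_i\in\Gamma$ and subsets $C_i\subset D_i\subset\Gamma$ $(1\le i\le n)$ such that:

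* the sets $gC_i$ and $gt_i^{-1}(\Gamma\smallsetminus D_i)$, for $g\in E$ and $1\le i\le n$, are pairwise disjoint;
* each element of $\Gamma$ lies in $D_i\cup t_i^{-1}(\Gamma\smallsetminus C_i)$ for at most $\varepsilon\sqrt n$ values of $i$.

The Appendix shows that non-trivial Powers groups have PHP, and that for an infinite group it suffices to check the Powers property with $N=2$.

A homeomorphism $g$ of a Hausdorff space is *hyperbolic* if it has two fixed points, its *source* and *range*, such that all high powers of $g$ map the complement of any given neighbourhood of the source into any given neighbourhood of the range. A loxodromic isometry of a Gromov-hyperbolic graph $X$ acts in this way on $\partial X$.

An action on $X$ is *non-elementary* if there are loxodromic elements $g,h$ with no common fixed point in $\partial X$. For large $n$, the elements $g^n,h^n$ then generate a free group of rank two whose non-trivial elements are loxodromic. The *limit set* is the closure in $\partial X$ of the set of fixed points of loxodromic elements.

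By a *rank-one space* for $\Gamma$ we mean a space $\Omega$ on which $\Gamma$ acts by homeomorphisms, together with a normal subgroup $N$ and a non-elementary action of $N$ on a countable hyperbolic graph $X$, such that:

* $\Omega$ is $N$-equivariantly homeomorphic to the limit set;
* the set of loxodromic elements of $N$ is invariant under conjugation by $\Gamma$.

Rank-one spaces restrict to subgroups of finite index and pull back under epimorphisms.

**1.1 Lemma.** *Let $\Omega$ be a rank-one space for $\Gamma$.*

(a) *Every non-empty open set $U$ contains both fixed points of a loxodromic element. In particular, finite sets are nowhere dense. Every closed nowhere dense set $Z$ has an $N$-translate inside $U$.*

(b) *If the normal subgroups $L_1,\dots,L_k$ of $\Gamma$ each act non-trivially on $\Omega$, then $N\cap L_1\cap\dots\cap L_k$ is non-elementary on $X$.*

*Proof.* (a) Take a loxodromic $g$ with range in $U$, and let $s$ be its source. Some loxodromic $h$ does not fix $s$, and the fixed points of $g^nhg^{-n}$ lie in $U$ for large $n$. Now choose a loxodromic $h'$ with both fixed points outside $Z\cup\{s\}$. A high power of $h'$ moves $Z$ off a neighbourhood of $s$, and a high power of $g$ then moves it into $U$.

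(b) Suppose that $M\subset N$ is normal in $\Gamma$ and contains a loxodromic element. By (a), $M$ contains loxodromic elements with both fixed points in any given non-empty open set, so it is non-elementary. Let $L$ be a normal subgroup acting non-trivially. Choose $l\in L$ and a non-empty open $U$ with $lU\cap U=\emptyset$, and a loxodromic $g\in M$ with fixed points in $U$. For large $n$ the element $g^n\,lg^{-n}l^{-1}\in M\cap L$ is loxodromic. Now induct on $k$, starting from $M=N$. $\square$

In the next two statements we assume the following.

1. Every non-trivial conjugacy class of $\Gamma$ is infinite. There is a torsion-free normal subgroup $\Gamma_0$ of finite index which, for some $d$, does not contain $\mathbb Z^d$.
2. $\Gamma$ acts on a finite disjoint union $\Omega=\bigsqcup_{j\in J}\Omega_j$, permuting the *pieces* $\Omega_j$. Each piece is a rank-one space for $\Gamma_0$, and $\Gamma_0$ acts faithfully on $\Omega$.
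3. Some $z\in\Gamma_0$ is hyperbolic on every piece.

A *section* is a subset of $\Omega$ with exactly one point in each piece. The sources of $z$ form a section $s$, and its ranges form a section $r$.

**1.2 Lemma.** *Let $\xi\in\{s,r\}$, let $Z\subset\Omega$ be closed and nowhere dense, and let $F\subset\Gamma\smallsetminus\{e\}$ be finite. There is $a\in\Gamma_0$ such that $a\xi\cap Z=\emptyset$ and $fa\xi\ne a\xi$ for all $f\in F$. If $\Gamma_0$ acts faithfully on each piece, one can also arrange that $fa\xi\cap a\xi=\emptyset$ for all $f\in F$.*

*Proof. Step 1: any section has a $\Gamma_0$-translate missing any given closed nowhere dense set $Z$.*

Order the pieces. Suppose that $L\subset\Gamma_0$ is finite and that every section has an $L$-translate missing $Z$ in the first $j-1$ pieces; for $j=1$ take $L=\{e\}$. The set $Z'=L^{-1}(Z\cap\Omega_j)$ is closed and nowhere dense, so $gZ'\cap Z'=\emptyset$ for some $g\in\Gamma_0$. For any section $\eta$, one of $\eta$ and $g\eta$ misses $Z'$. Hence $L\cup Lg$ serves for the first $j$ pieces.

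*Step 2: an element $h\in\Gamma_0$ that fixes pointwise a neighbourhood of a $\Gamma_0$-translate of $\xi$ is trivial.*

Conjugating $h$, and inverting $z$ if necessary, we may assume that the translate is $s$. By Step 1 there are pairwise disjoint sections $a_1r,\dots,a_dr$ with $a_i\in\Gamma_0$. For large $m$, the conjugates of $h$ by the elements $a_iz^m$ are supported in disjoint neighbourhoods of these sections. If $h\neq e$ they generate $\mathbb Z^d$, contrary to assumption 1.

If $\Gamma_0$ is faithful on each piece, it is enough that $h$ fix a non-empty open subset of one piece. In that case we argue in that piece alone, replacing $z$ by a loxodromic element whose source lies in the open set.

*Step 3: the choice of $a$.*

Fix $M>|F||J|$. By B. H. Neumann's lemma, a group is not covered by finitely many cosets of subgroups of infinite index. Applying this to centralizers, we find $g_1,\dots,g_M\in\Gamma_0$ such that, for each $f\in F$, the conjugates $f_p=g_p^{-1}fg_p$ are distinct. The elements $h=f_p^{-1}f_q$ $(p\ne q)$ lie in $\Gamma_0\smallsetminus\{e\}$.

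By Step 1, some $\Gamma_0$-translate $\eta$ of $\xi$ misses all the sets $g_p^{-1}Z$ and the frontiers of all the closed sets $\mathrm{Fix}(h)$. Thus whenever such an $h$ fixes a point of $\eta$, it fixes a neighbourhood of that point. We claim that one of the sections $g_p\eta$ is as required.

If not, then for each $p$ there is $f\in F$ with $f_p\eta=\eta$. The same $f$ occurs for two indices $p\ne q$. Then $f_p^{-1}f_q$ preserves $\eta$ and each piece, so it fixes $\eta$ pointwise. This contradicts Step 2.

Suppose now that $\Gamma_0$ is faithful on each piece and that the stronger conclusion fails for every $p$. Then there are $f\in F$, $x\in\eta$ and $p\ne q$ with $f_px,f_qx\in\eta$. These two points lie in the same piece, so they are equal. Thus $f_p^{-1}f_q$ fixes $x$, again contradicting Step 2. $\square$

**1.3 Proposition.** *Under assumptions 1–3, $\Gamma$ has property PHP. If $\Gamma_0$ acts faithfully on each piece, then $\Gamma$ is a Powers group.*

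*Proof.* Let $E\ni e$ be finite and let $n\ge1$. Use Lemma 1.2 repeatedly to choose $2n$ sections $a_ir$ and $b_is$, with $a_i,b_i\in\Gamma_0$. We require each to miss the $E^{-1}E$-translates of those already chosen, and to be preserved by no non-trivial element of $E^{-1}E$. These sections are pairwise disjoint, and all their $E$-translates are distinct.

We can therefore choose pairwise disjoint open sets $U_i\supset a_ir$ and $V_i\supset b_is$ so small that no section is contained in two of the sets $gU_i$, $gV_i$ $(g\in E,\ 1\le i\le n)$. For large $m$, the elements $t_i=a_iz^mb_i^{-1}$ satisfy $t_i(\Omega\smallsetminus V_i)\subset U_i$. Fix a section $\omega$ and put
$$C_i=\{x\in\Gamma: x\omega\subset U_i\},\qquad D_i=\{x\in\Gamma: x\omega\cap U_i\ne\emptyset\}.$$
If $t_ix\notin D_i$ then $x\omega\subset V_i$, which gives the disjointness required by PHP. If $t_ix\notin C_i$ then $x\omega$ meets $V_i$. Since $x\omega$ has $|J|$ points, $x$ lies in $D_i\cup t_i^{-1}(\Gamma\smallsetminus C_i)$ for at most $|J|$ indices $i$. This bound is independent of $n$, so PHP holds.

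Now let $\Gamma_0$ be faithful on each piece and let $F\subset\Gamma\smallsetminus\{e\}$ be finite. Two applications of Lemma 1.2 give $a,b\in\Gamma_0$ such that the finite set $ar\cup bs$ is disjoint from its $F$-translates. Some open neighbourhood $W$ of it has the same property. For large $m$, the element $\gamma=az^mb^{-1}$ maps $\Omega\smallsetminus W$ into $W$. Fix $p\in\Omega$, and put $C=\{x: xp\in W\}$ and $D=\Gamma\smallsetminus C$. Then $fC\cap C=\emptyset$ for $f\in F$, and $\gamma D\cap D=\emptyset$. Proposition 4.1 applies. $\square$

Call a group *resolvable* if some subgroup of finite index has a finite, possibly empty, family of rank-one spaces whose common kernel is virtually soluble. A group with a rank-one space contains $F_2$, so an amenable resolvable group is virtually soluble.

**1.4 Corollary.** *Let $\Gamma\ne\{e\}$ be a countable resolvable group of finite virtual cohomological dimension, with no non-trivial finite or abelian normal subgroup. Then $\Gamma$ has property PHP. If moreover no subgroup of finite index has two commuting non-trivial normal subgroups, then $\Gamma$ is a Powers group.*

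*Proof.* A non-trivial virtually soluble group has a non-trivial characteristic subgroup that is finite or abelian. So $\Gamma$ has no non-trivial virtually soluble normal subgroup. A finite conjugacy class generates a virtually abelian normal subgroup, so non-trivial conjugacy classes are infinite.

Take a torsion-free normal subgroup $\Gamma_0$ of finite index with rank-one spaces as in the definition of resolvability. Assumption 1 holds. Let $Y$ be the disjoint union of these spaces and let $\Omega=\Gamma\times_{\Gamma_0}Y$. This is a finite disjoint union of rank-one spaces $\Omega_j$ for $\Gamma_0$; write $N_j$ and $X_j$ for their subgroups and graphs. The kernel of $\Gamma_0$ on $\Omega$ is virtually soluble and normal in $\Gamma$, hence trivial.

Discard each piece whose kernel properly contains the kernel of another piece. What remains is $\Gamma$-invariant and satisfies assumption 2. Let $K_1,\dots,K_k$ be the distinct kernels of the remaining pieces; none contains another. Put $L_i=\bigcap_{l\ne i}K_l$, with $L_1=\Gamma_0$ if $k=1$. Let $M_i$ be the intersection of $L_i$ with the groups $N_j$ of all pieces whose kernel is $K_i$. By Lemma 1.1(b), $M_i$ is non-elementary on each of the corresponding graphs $X_j$.

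For a non-elementary random walk on a separable hyperbolic space, the probability of being loxodromic at time $n$ tends to $1$ [MaT–18, Theorem 1.4]. Apply this to a finitely supported symmetric measure on $M_i$ that is non-elementary on each of these graphs. We obtain $z_i\in M_i$ loxodromic on all of them. Since $z_i$ acts trivially on the other pieces, $z=z_1\cdots z_k$ satisfies assumption 3. Thus $\Gamma$ has PHP.

If $k\ge2$, then $L_1$ and $L_2$ are non-trivial normal subgroups of $\Gamma_0$ with trivial intersection, so they commute. Under the additional hypothesis we therefore have $k=1$, and $\Gamma_0$ is faithful on every piece. $\square$

## 2. Subgroups of Mapping Class Groups and of Outer Automorphism Groups Are Resolvable

Let $\mathcal R$ be the class of groups all of whose subgroups are resolvable. It is closed under passage to subgroups and to overgroups of finite index.

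**2.1 Lemma.** *Let $\rho:H\to H_1\times\dots\times H_k$ be a homomorphism with each $H_i\in\mathcal R$. If $\ker\rho$ is virtually soluble or torsion-free hyperbolic, then $H\in\mathcal R$.*

*Proof.* Let $\Gamma\subset H$. Pulling back spaces from the images of $\Gamma$ in the $H_i$, we obtain a subgroup $\Gamma_0$ of finite index with finitely many rank-one spaces whose common kernel has virtually soluble image under $\rho$. If $N=\Gamma_0\cap\ker\rho$ is virtually soluble, we are done.

Otherwise $N$ is a non-elementary subgroup of the torsion-free hyperbolic group $B=\ker\rho$. Conjugation gives an action of $\Gamma_0$ on $\partial B$ preserving the limit set of $N$. This limit set is a rank-one space on which $N$ acts faithfully. After adding it to the family, $\rho$ is injective on the common kernel. $\square$

Let $G=G_1*\dots*G_k*F_m$ be torsion-free hyperbolic, with the $G_i$ non-trivial and $k+m\ge2$. Write $\mathcal F$ for the set of conjugacy classes of the $G_i$, and $\mathrm{Out}(G,\mathcal F)$ for the subgroup preserving each of them. Let $\mathrm{Out}(G,\mathcal F^{(t)})$ be the kernel of the restriction map
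$$\rho:\mathrm{Out}(G,\mathcal F)\to\textstyle\prod_i\mathrm{Out}(G_i).$$
A *proper relative free factor* is a vertex stabilizer in a non-trivial free splitting of $G$ in which the $G_i$ are elliptic, other than $\{e\}$ and the conjugates of the $G_i$. The decomposition is *sporadic* if $(k,m)$ is $(2,0)$ or $(1,1)$.

The following lemma collects the results we need from the literature.

**2.2 Lemma.** *In the non-sporadic case, $\mathrm{Out}(G,\mathcal F)$ acts on a countable hyperbolic graph $\mathrm{FF}$ with the following properties.*

(a) *Suppose that a subgroup does not virtually preserve the conjugacy class of any proper relative free factor. Then it contains a loxodromic element. Moreover it either contains $F_2$, or is virtually $H\rtimes\mathbb Z$ where $H$ has no loxodromic element.*

(b) *The stabilizer in $\mathrm{Out}(G,\mathcal F^{(t)})$ of each point of $\partial\mathrm{FF}$ is amenable.*

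Here $\mathrm{FF}$ is the relative free factor graph, and (a) is given by Theorems 1 and 5 of [GuH–22]. These do not require the subgroup to be finitely generated when $G$ is torsion-free hyperbolic.

For (b), a point of $\partial\mathrm{FF}$ is an equivalence class of arational trees [GuH–22, Theorem 3]. Projectively, this class is a finite-dimensional simplex [GuH–19, Proposition 13.5]. Its stabilizer permutes the vertices, and so virtually fixes an arational tree up to a scaling homomorphism to $\mathbb R_{>0}$. Since non-trivial elements of the $G_i$ have amenable centralizers, the action of $\mathrm{Out}(G,\mathcal F^{(t)})$ on arational trees is Borel amenable [BGH–22, Section 6]. Its point stabilizers are therefore amenable, and (b) follows.

**2.3 Proposition.** *If $G$ is torsion-free hyperbolic, then $\mathrm{Out}(G)\in\mathcal R$.*

*Proof. Step 1: the conclusion holds if $\mathrm{Out}(A)\in\mathcal R$ for every one-ended free factor $A$ of $G$.*

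We induct on the least number of generators of $G$, and may assume that $G$ is freely decomposable. By Grushko's theorem and induction, $\mathrm{Out}(A)\in\mathcal R$ for every proper free factor $A$. Lemma 2.1 then gives $\mathrm{Aut}(A)\in\mathcal R$.

We prove that $\mathrm{Out}(G,\mathcal F)\in\mathcal R$ for every decomposition as above, by a second induction on $k+2m$. This suffices, because for the Grushko decomposition this group has finite index in $\mathrm{Out}(G)$.

In the sporadic cases, $\mathrm{Out}(G,\mathcal F)$ is $\mathrm{Aut}(G_1)\times\mathrm{Aut}(G_2)$ or contains $G_1\rtimes\mathrm{Aut}(G_1)$ with index two (see [Lev–05]). Lemma 2.1 applies.

In the non-sporadic case, let $\Gamma\subset\mathrm{Out}(G,\mathcal F)$. Suppose first that $\Gamma$ virtually preserves the class of a proper relative free factor $B$. Then $B$ is a free product of conjugates of $j$ of the $G_i$ and a free group of rank $l$, where $j+2l\ge2$. Replacing those $j$ factors by $B$ lowers $k+2m$ by $j+2l-1$. So $\Gamma$ is resolvable by induction.

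By Lemma 2.2(a), this covers every subgroup without loxodromic elements. Amenable subgroups of this kind are thus virtually soluble. Applying Lemma 2.2(a) again, we see that every amenable subgroup of $\mathrm{Out}(G,\mathcal F)$ is virtually soluble.

Suppose now that $\Gamma$ contains a loxodromic element. By Gromov's classification of actions on hyperbolic spaces, either $\Gamma$ is non-elementary on $\mathrm{FF}$ or it virtually fixes a point of $\partial\mathrm{FF}$. In the first case we take its limit set as a rank-one space. In the second we pass to the stabilizer of the point. In both cases we add the spaces pulled back from the groups $\mathrm{Out}(G_i)$, passing to a further subgroup of finite index.

The common kernel $K$ fixes a point of $\partial\mathrm{FF}$, and $\rho(K)$ is virtually soluble. By Lemma 2.2(b), $K\cap\ker\rho$ is amenable, hence virtually soluble. So $K$ is virtually soluble, and Step 1 is complete. In particular $\mathrm{Out}(F_n)\in\mathcal R$.

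*Step 2: closed surfaces.*

Let $S$ be closed and orientable of genus at least $2$. A subgroup of $\mathrm{Mod}_S$ is finite, virtually cyclic, reducible, or contains two independent pseudo-Anosov classes [Iva–92].

A reducible subgroup virtually maps, with abelian kernel, to a product of mapping class groups of punctured surfaces. These embed in outer automorphism groups of free groups, so Lemma 2.1 applies. In the last case the subgroup is non-elementary on the curve graph [MaM–99]. The kernel of its action on the limit set fixes both endpoints of a pseudo-Anosov class, so it is finite or virtually cyclic [BeF–02].

Hence $\mathrm{Mod}_S$ and its overgroup $\mathrm{Out}(\pi_1S)$ of index two lie in $\mathcal R$. For a closed non-orientable hyperbolic surface, $\mathrm{Out}(\pi_1)$ embeds in the mapping class group of the orientation cover [BiC–72].

*Step 3: one-ended groups.*

If $G$ is one-ended, a subgroup of finite index in $\mathrm{Out}(G)$ maps with virtually abelian kernel to a finite product of groups $\mathrm{Out}(\pi_1\Sigma)$, where the $\Sigma$ are compact hyperbolic surfaces [Lev–05]. So $\mathrm{Out}(G)\in\mathcal R$ by the previous steps and Lemma 2.1. Step 1 now gives the general case. $\square$

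The group $\mathrm{Out}(G)$ has finite virtual cohomological dimension [GuL–07, Section 6], so Corollary 1.4 is available for its subgroups. Recall that a *mixed identity* of $\Gamma$ is a non-trivial element $w\in\Gamma*\langle X\rangle$ with $w(\gamma)=e$ for all $\gamma\in\Gamma$.

**2.4 Theorem.** *Let $G$ be a torsion-free hyperbolic group. For a non-trivial subgroup $\Gamma$ of $\mathrm{Out}(G)$, the following are equivalent.*

(i) *$\Gamma$ is a Powers group.*

(ii) *$\Gamma$ satisfies no mixed identity.*

(iii) *No subgroup of finite index in $\Gamma$ has two commuting non-trivial normal subgroups, possibly equal.*

*Proof.* Proposition 4.1 shows that (i) implies (ii).

If (iii) fails, take non-trivial elements $p,q$ of the two normal subgroups, and $n\geq 1$ such that the subgroup of finite index contains all $n$-th powers. Then $[X^npX^{-n},q]$ is a mixed identity.

Assume (iii). Then $\Gamma$ has no non-trivial abelian normal subgroup. Nor has it a non-trivial finite one, since an element of such a subgroup is central in its centralizer, which has finite index. Corollary 1.4 gives (i). $\square$

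**2.5 Theorem.** *For $G$ and $\Gamma$ as above, the following are equivalent.*

(i) *$\Gamma$ has property PHP.*

(ii) *$C^*_\lambda(\Gamma)$ is completely selfless.*

(iii) *$\Gamma$ is $C^*$-simple.*

(iv) *$\Gamma$ has no non-trivial finite or abelian normal subgroup.*

*Proof.* The implications (i)⇒(ii)⇒(iii)⇒(iv) hold for all countable groups, by [Oza–25], [Rob–25] and [PaS–79] respectively. Proposition 2.3 and Corollary 1.4 give (iv)⇒(i). $\square$

The two theorems describe different classes. Free groups supported on disjoint subsurfaces give copies of $F_2\times F_2$, which satisfy the conditions of Theorem 2.5 but not those of Theorem 2.4. That direct products fail to be Powers groups goes back to Promislow [Pro–93].

## 3. Surfaces of Infinite Type and Free Groups of Infinite Rank

All groups in this section carry the discrete topology.

**3.1 Proposition.** *Let an infinite group $\Gamma$ act on a set $\mathcal C$, and let $\ell_0:\mathcal C\to\mathbb R$ be a function. Suppose that for each finite symmetric $F\subset\Gamma\smallsetminus\{e\}$ there are $w\in\mathcal C$ and $\gamma\in\Gamma$ with $\gamma w=w$ and*
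$$\max\{\ell(fw),\ \ell(\gamma f'w)\}>\ell(w)$$
*for all $f,f'\in F$ and all $\ell=\ell_0\circ g$ with $g\in\Gamma$. Then $\Gamma$ is a Powers group.*

*Proof.* Put
$$C=\{x\in\Gamma:\ \ell_0(x^{-1}w)<\ell_0(x^{-1}fw)\text{ for all }f\in F\},\qquad D=\Gamma\smallsetminus C.$$
If $x$ and $fx$ both lay in $C$, with $f\in F$, then each of $\ell_0(x^{-1}w)$ and $\ell_0(x^{-1}f^{-1}w)$ would be less than the other. If $x$ and $\gamma^{-1}x$ both lay in $D$, the hypothesis would fail for $\ell=\ell_0\circ x^{-1}$. Now apply Proposition 4.1. $\square$

Let $S$ be a connected orientable surface of infinite type without boundary, and let $\mathrm{Mod}_S$ be its group of orientation-preserving mapping classes. Give $S$ a complete hyperbolic metric by gluing pairs of pants, with cusps allowed and all cuffs of length $1$. Let $\mathcal C$ be the set of isotopy classes of essential non-peripheral simple closed curves, and let $\ell_0$ be geodesic length.

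**3.2 Lemma.** *For each finite $F\subset\mathrm{Mod}_S\smallsetminus\{e\}$ there is $c\in\mathcal C$ that crosses $fc$ for every $f\in F$.*

*Proof.* Each $f\in F$ moves some curve $a_f$ [HMV–19]. Take a connected finite union $K$ of pairs of pants whose interior contains all the geodesics $a_f$ and $fa_f$. Take it large enough that $\mathrm{Mod}_K$ is $C^*$-simple [BrH–04]. Those $f\in F$ that preserve $K$ up to isotopy induce non-trivial elements of $\mathrm{Mod}_K$.

The stabilizer of the attracting lamination of a pseudo-Anosov class is virtually cyclic. In a $C^*$-simple group, every amenable subgroup has a conjugate missing any given finite set of non-trivial elements [Ken–20, Theorem 1.1]. So there is a pseudo-Anosov $\phi\in\mathrm{Mod}_K$ whose attracting lamination $\lambda$ is moved by each $f\in F$ that preserves $K$. The other elements of $F$ also move $\lambda$, because $\lambda$ fills $K$.

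Since $\lambda$ crosses $a_f$, the minimal geodesic lamination $f\lambda$ crosses $fa_f$, and so meets the interior of $K$. As $\lambda$ fills $K$ and $f\lambda\ne\lambda$, the two laminations cross transversally. For a non-peripheral curve $a$ of $K$, the geodesics $\phi^n a$ and $f\phi^n a$ accumulate on all of $\lambda$ and $f\lambda$ respectively. Take $c=\phi^na$ with $n$ large. $\square$

**3.3 Theorem.** *Every subgroup of $\mathrm{Mod}_S$ that contains a non-zero power of each Dehn twist is a Powers group. In particular, $\mathrm{Mod}_S$ is a Powers group.*

*Proof.* Given $F$, take $c$ from Lemma 3.2. Consider a length function $\ell=\ell_0\circ g$, which comes from a complete hyperbolic metric. Let $u,u'$ be curves crossing $c$, with $\ell(u),\ell(u')\le\ell(c)$.

Fix a lift $\tilde c$ of $c$ to the hyperbolic plane. Let $\tilde u$ be a lift of $u$ crossing it at angle $\theta$. The commutator of the corresponding deck transformations has trace
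$$2-4\sinh^2(\ell(u)/2)\sinh^2(\ell(c)/2)\sin^2\theta .$$
It is not elliptic, so $\sinh(\ell(u)/2)\sinh(\ell(c)/2)\sin\theta\ge1$. The orthogonal projection of $\tilde u$ to $\tilde c$ is an interval of length $2d$, where $\cosh d=1/\sin\theta$. Hence $2d<\ell(u)+\ell(c)\le2\ell(c)$. The same holds for any lift $\tilde u'$ of $u'$ crossing $\tilde c$.

Crossing lines have intersecting projections. So $\tilde u$ crosses at most four translates of $\tilde u'$ under the cyclic stabilizer of $\tilde c$. In other words, in the annular cover associated with $c$, lifts of $u$ and $u'$ that cross the core cross each other at most four times.

These crossing numbers do not depend on the metric and can be computed in a subsurface of finite type. For the curves $fc$ and $T_c^nf'c$, where $T_c$ is the Dehn twist, they tend to infinity with $|n|$ [MaM–00, Section 2.4]. So Proposition 3.1 applies with $w=c$ and $\gamma$ a high power of $T_c$ lying in the subgroup. $\square$

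We turn to a free group $\mathbb F$ of infinite rank. Let $\mathcal C$ be its set of conjugacy classes up to inversion, and let $\ell_0$ be cyclically reduced length in a fixed basis. Each function $\ell_0\circ g$ is the translation length $\ell_T$ in a Cayley tree $T$ of $\mathbb F$.

**3.4 Lemma.** *For each finite $F\subset\mathrm{Out}(\mathbb F)\smallsetminus\{e\}$ there is a primitive element whose class in $\mathcal C$ is moved by every $f\in F$.*

*Proof.* Let $\mathbb F=\langle x\rangle*B$, fix a basis of $B$, and let $g\in B$ be non-trivial and cyclically reduced. We first prove:

$(*)$ *If $\phi\in\mathrm{Aut}(\mathbb F)$ fixes the class of $xg^n$ for infinitely many $n>0$, then $\phi(x)=hx^\epsilon h^{-1}$ and $\phi(g)=hg^\epsilon h^{-1}$ for some $h\in\mathbb F$ and $\epsilon=\pm1$.*

Put $u=\phi(x)$ and $v=\phi(g)$. After conjugating, we may assume that $v$ is cyclically reduced. For some $\epsilon$ and infinitely many $n$, the word $uv^n$ is conjugate to $x^\epsilon g^{\epsilon n}$. Fix $k$ so large that the reduced form $p$ of $v^kuv^k$ begins and ends with $v$. For these $n$, when large, $pv^{n-2k}$ is cyclically reduced, so it is a cyclic permutation of $x^\epsilon g^{\epsilon n}$. Its single letter $x^\epsilon$ must lie in $p$, say $p=p_1x^\epsilon p_2$. It follows that $uv^n=hx^\epsilon g^{\epsilon n}h^{-1}$ with $h=v^{-k}p_1$ independent of $n$. Comparing two values of $n$ and using uniqueness of roots proves $(*)$.

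Now induct on $|F|$. Suppose that the class of the primitive element $x$ is moved by all elements of $F$ except $f_0$. Represent $f_0$ by $\phi$ with $\phi(x)=x^\epsilon$.

If the hypothesis of $(*)$ held for $\phi$ and every $g$, we would have $\phi(g)=x^{k(g)}g^\epsilon x^{-k(g)}$ for some integers $k(g)$. Applying this to $b$, $b'$ and $bb'$, for distinct basis letters $b,b'$ of $B$, gives $k(b)=k(b')$ and $\epsilon=1$. Then $\phi$ would be inner.

So for some $g$, the element $f_0$ moves the class of the primitive element $xg^n$ for all large $n$. By $(*)$, the other elements of $F$ do too. $\square$

**3.5 Lemma.** *Let $x$ belong to a basis of $\mathbb F$, and let $\mathcal U$ be a finite set of cyclically reduced words, none a power of $x$. There are automorphisms $\alpha,\beta$ fixing $x$ such that, in every Cayley tree $T$ of $\mathbb F$, either $\ell_T(\alpha u)>\ell_T(x)$ for all $u\in\mathcal U$, or $\ell_T(\beta u)>\ell_T(x)$ for all $u\in\mathcal U$.*

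*Proof.* Choose basis letters $a_1,\dots,a_k$, with $k\geq 1$, such that $\mathcal U\subset\langle x,a_1,\dots,a_k\rangle$. Choose two further letters $y,y'$. Let $\mathcal A$ be the set of these $N=k+3$ letters, and put $M=24N+2$. A *test word* is a letter of $\mathcal A$, or a product of two distinct letters other than $yy'$ and $y'y$. Every test word omits $y$ or $y'$.

*Construction of $\alpha$ and $\beta$.* Let $W$ be a positive word that omits $y$, begins and ends with $y'$, and contains $c^M$ for every test word $c$ omitting $y$. Let $\alpha$ be the automorphism $a_i\mapsto y^ia_iy^i$ $(1\le i\le k)$ followed by the automorphism $y\mapsto WyW$, all other letters being fixed.

After collecting powers of $y$, the first substitution turns $u\in\mathcal U$ into a reduced cyclic word that involves $y$ and omits $y'$. The second substitution causes no cancellation. So the reduced cyclic word $\alpha u$ contains $W^{\pm1}$. Define $\beta$ by exchanging $y$ and $y'$. Then, for every test word $c$, either all the $\alpha u$ or all the $\beta u$ contain $c^{\pm M}$.

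*A point of small displacement.* Replace $T$ by the minimal subtree of $\langle\mathcal A\rangle$. Let $c$ be a test word of greatest translation length $\delta$, so that $\delta\ge\ell_T(x)>0$. If $bb'$ is a test word, the axes of $b$ and $b'$ are at distance at most $\delta/2$. By Helly's property for subtrees, there is a point $p$ within $\delta/2$ of the axes of all letters other than $y'$. Likewise there is a point $p'$ within $\delta/2$ of the axes of all letters other than $y$.

The axes of $x$ and $a_1$ overlap in length at most $2\delta$, since otherwise the commutator of these letters would fix a point. Both axes contain $[p,p']$, except possibly for length $\delta/2$ at each end. Hence $d(p,p')\le3\delta$, and $d(p,bp)\le8\delta$ for all $b\in\mathcal A$.

*The estimate.* Put $K=\sum_{b\in\mathcal A}d(p,bp)\le8N\delta$. Bounded backtracking ([BFH–97, Lemma 3.1], [GJLL–98, Lemma 3.1]) says that if $g$ is a prefix of a reduced word $v$ in $\mathcal A^{\pm1}$, then $gp$ lies within $K$ of $[p,vp]$.

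Let $v$ be cyclically reduced with prefix $g=c^{\pm M}$. Applying bounded backtracking to $v^2$ shows that $p$ lies within $K$ of the axis of $v$. Therefore
$$M\delta\le d(p,gp)\le d(p,vp)+K\le\ell_T(v)+3K,$$
so $\ell_T(v)\ge2\delta>\ell_T(x)$. This applies to cyclic permutations of all the $\alpha u$, or of all the $\beta u$. $\square$

**3.6 Theorem.** *If $\mathbb F$ is a free group of infinite rank, then $\mathrm{Out}(\mathbb F)$ is a Powers group.*

*Proof.* Given $F$, take $x$ from Lemma 3.4 and let $w$ be its class. The classes $fw$ are primitive and differ from $w$, so they are not powers of $x$. Let $\alpha,\beta$ be given by Lemma 3.5 for these classes. Applying that lemma to the length functions $\ell\circ\alpha^{-1}$ shows that the outer class $\gamma$ of $\alpha^{-1}\beta$ satisfies the hypothesis of Proposition 3.1. $\square$

The groups in Theorems 3.3 and 3.6 have selfless reduced $C^*$-algebras, even when they are uncountable. Indeed, repeatedly adjoining the translating elements in the definition exhibits a Powers group as a directed union of countable Powers groups. These have PHP by Proposition 4.1, and selflessness passes to direct limits [Rob–25, Theorem 4.1].

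*What is not settled here.* Theorem 2.5 shows that simplicity and selflessness coincide for non-trivial subgroups of $\mathrm{Out}(G)$. The proof depends on the boundaries built in Section 2, and it does not decide whether they coincide for all groups. We also do not show that the groups in Theorem 2.4 are acylindrically hyperbolic.

## 4. Appendix on the Powers Property

The following ping-pong argument is a set-theoretic form of the one used for extreme boundaries in [Oza–25].

**4.1 Proposition.** *Let $\Gamma$ be an infinite group. Suppose that for every finite $F\subset\Gamma\smallsetminus\{e\}$ there are a partition $\Gamma=C\sqcup D$ and $\gamma\in\Gamma$ with $fC\cap C=\emptyset$ for $f\in F$ and $\gamma D\cap D=\emptyset$. Then $\Gamma$ is a Powers group, has property PHP, and satisfies no mixed identity. Every non-trivial Powers group satisfies these hypotheses.*

*Proof.* For the last assertion, note that $D\ne\emptyset$ whenever $F\neq\emptyset$. Since $N$ is arbitrary in the definition, a non-trivial Powers group is infinite. The case $N=2$ provides $\gamma$.

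Now let $E\ni e$ be finite and let $n\ge1$. Choose $a_1=e,a_2,\dots,a_n,b_1,\dots,b_n$ so that the sets $Ea_i$ and $Eb_i$ are pairwise disjoint, and let $E'$ be their union. Apply the hypothesis to $F=E'^{-1}E'\smallsetminus\{e\}$. The sets $gC$, $g\in E'$, are pairwise disjoint, and $\gamma^{\pm1}D\subset C$. In particular $C$ misses $gC$ for $g\in E\smallsetminus\{e\}$, and the $n$ sets $a_i\gamma D$ are pairwise disjoint. So $\Gamma$ is a Powers group.

The elements $t_i=a_i\gamma b_i^{-1}$ satisfy
$$t_i(\Gamma\smallsetminus b_iC)\subset a_iC,\qquad t_i^{-1}(\Gamma\smallsetminus a_iC)\subset b_iC.$$
Property PHP follows on taking $C_i=D_i=a_iC$, each element of $\Gamma$ being counted at most once.

Finally, a mixed identity would be conjugate to a word $w=g_1X^{\epsilon_1}\cdots g_kX^{\epsilon_k}$, where $k\ge1$, $\epsilon_i=\pm1$, and $\epsilon_{i-1}=\epsilon_i$ whenever $i>1$ and $g_i=e$. Let $E$ contain the $g_i$ and some $g\notin\{e,g_1\}$. Put $C^{+1}=a_1C$ and $C^{-1}=b_1C$. Reading $w$ from right to left gives $w(t_1)\,gC^{+1}\subset g_1C^{\epsilon_1}$. The latter set is disjoint from the non-empty set $gC^{+1}$, so $w(t_1)\ne e$. $\square$

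## References

[AGKP–25] T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli, G. Patchell, *Strict comparison in reduced group C\*-algebras*, Invent. Math. 242 (2025).

[BeF–02] M. Bestvina, K. Fujiwara, *Bounded cohomology of subgroups of mapping class groups*, Geom. Topol. 6 (2002).

[BFH–97] M. Bestvina, M. Feighn, M. Handel, *Laminations, trees, and irreducible automorphisms of free groups*, Geom. Funct. Anal. 7 (1997).

[BGH–22] M. Bestvina, V. Guirardel, C. Horbez, *Boundary amenability of* $\mathrm{Out}(F_N)$, Ann. Sci. Éc. Norm. Supér. 55 (2022).

[BiC–72] J. Birman, D. Chillingworth, *On the homeotopy group of a non-orientable surface*, Proc. Cambridge Philos. Soc. 71 (1972).

[BKKO–17] E. Breuillard, M. Kalantar, M. Kennedy, N. Ozawa, *C\*-simplicity and the unique trace property for discrete groups*, Publ. Math. IHÉS 126 (2017).

[BrH–04] M. R. Bridson, P. de la Harpe, *Mapping class groups and outer automorphism groups of free groups are C\*-simple*, J. Funct. Anal. 212 (2004).

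[DGO–17] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[GJLL–98] D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, *An index for counting fixed points of automorphisms of free groups*, Duke Math. J. 93 (1998).

[GuH–19] V. Guirardel, C. Horbez, *Algebraic laminations for free products and arational trees*, Math. Ann. 375 (2019).

[GuH–22] V. Guirardel, C. Horbez, *Boundaries of relative factor graphs and subgroup classification for automorphisms of free products*, Geom. Topol. 26 (2022).

[GuL–07] V. Guirardel, G. Levitt, *The outer space of a free product*, Proc. London Math. Soc. 94 (2007).

[HaM–23] M. Handel, L. Mosher, *Hyperbolic actions and 2nd bounded cohomology of subgroups of* $\mathrm{Out}(F_n)$, Mem. Amer. Math. Soc. (2023).

[HeL–26] J. Hernández Hernández, T. Lou, *Property $P_{\rm naive}$ for non-orientable big mapping class groups*, arXiv:2609.06110.

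[HMV–19] J. Hernández Hernández, I. Morales, F. Valdez, *The Alexander method for infinite-type surfaces*, Michigan Math. J. 68 (2019).

[Hor–14] C. Horbez, *The Tits alternative for the automorphism group of a free product*, arXiv:1408.0546.

[Iva–92] N. V. Ivanov, *Subgroups of Teichmüller modular groups*, Amer. Math. Soc., 1992.

[Ken–20] M. Kennedy, *An intrinsic characterization of C\*-simplicity*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[LeM–18] A. Le Boudec, N. Matte Bon, *Subgroup dynamics and C\*-simplicity of groups of homeomorphisms*, Ann. Sci. Éc. Norm. Supér. 51 (2018).

[Lev–05] G. Levitt, *Automorphisms of hyperbolic groups and graphs of groups*, Geom. Dedicata 114 (2005).

[Lou–26] T. Lou, *Simplicity of action-based C\*-algebras from hyperbolic actions*, arXiv:2604.12520.

[MaM–99], [MaM–00] H. Masur, Y. Minsky, *Geometry of the complex of curves* I, Invent. Math. 138 (1999); II, Geom. Funct. Anal. 10 (2000).

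[MaT–18] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[Oza–25] N. Ozawa, *Proximality and selflessness for group C\*-algebras*, arXiv:2508.07938.

[PaS–79] W. Paschke, N. Salinas, *C\*-algebras associated with free products of groups*, Pacific J. Math. 82 (1979).

[Pow–75] R. T. Powers, *Simplicity of the C\*-algebra associated with the free group on two generators*, Duke Math. J. 42 (1975).

[Pro–93] S. D. Promislow, *A class of groups producing simple, unique trace C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 114 (1993).

[Rob–25] L. Robert, *Selfless C\*-algebras*, Adv. Math. (2025).

[Vig–26] I. Vigdorovich, *Selfless reduced C\*-algebras of linear groups*, arXiv:2602.10616.
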